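\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Control on 2-tori: a short proof]
{Control for Schr\"odinger operators on 2-tori:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgain, Burq and Zworski proved that the Schr\"odinger equation on a
rational or irrational 2-torus, with a potential in $L^2$, is observable
from every non-empty open set in every positive time. We give a short
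self-contained proof which uses Fourier series, one lattice point count and
one weak limit. It requires no microlocal analysis, no dispersive estimates
and no one-dimensional observability. It also applies to observation sets
which are only assumed to have positive measure.
\end{abstract}

\maketitle

\section{Introduction}
\label{in}

This note gives an elementary proof of the observability theorem of
Bourgain, Burq and Zworski \cite{BBZ} for Schr\"odinger operators with
square integrable potentials on two-dimensional tori.

The setting is as follows. Let $\Gamma\subset\RR^2$ be a lattice, for example
$A\ZZ\times B\ZZ$ with arbitrary $A,B\neq0$, and put
\[
\T^2:=\RR^2/\Gamma,\qquad P:=-\Delta+V,\qquad V\in L^2(\T^2;\RR).
\]
The operator $P$ is self-adjoint with domain $H^2(\T^2)$. Throughout the
paper $\Omega\subset\T^2$ is a measurable set of positive measure. The
results of \cite{BBZ} are the three theorems below in the case of a
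non-empty open set $\Omega$.

We begin with the stationary estimate.

\begin{thm}
\label{t:1}
There is a constant $K=K(\Omega,V)$ such that for all $\lambda\in\CC$ and
$u\in H^2(\T^2)$,
\[
\|u\|_{L^2(\T^2)}\leq
K\left(\|(P-\lambda)u\|_{L^2(\T^2)}+\|u\|_{L^2(\Omega)}\right).
\]
\end{thm}

It is a consequence of the main result, which is the observability of the
evolution:

\begin{thm}
\label{t:2}
For every $T>0$ there is a constant $K=K(\Omega,T,V)$ such that for all
$u_0\in L^2(\T^2)$,
\begin{equation}
\label{eq:obs}
\|u_0\|_{L^2(\T^2)}^2\leq K\int_0^T\|e^{-itP}u_0\|_{L^2(\Omega)}^2\,dt .
\end{equation}
\end{thm}

By duality \cite{Li} this gives control:

\begin{thm}
\label{t:3}
Given $T>0$ and $u_0\in L^2(\T^2)$, one can find
$f\in L^2([0,T]\times\Omega)$ for which the solution of
$(i\partial_t-P)u=\one_\Omega f$, $u(0)=u_0$, vanishes at time $T$.
\end{thm}

For open sets, \eqref{eq:obs} goes back to Haraux \cite{Ha} and Jaffard
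\cite{Ja} when $V=0$. Burq--Zworski \cite{BZ12} treated smooth potentials,
and Anantharaman--Maci\`a \cite{AM} a class containing the continuous ones,
in all dimensions. The proof for $V\in L^2$ in \cite{BBZ} combines a square
function argument, dispersive estimates, one-dimensional observability,
semiclassical measures, a normal form, approximation by smooth potentials,
and the uniqueness-compactness argument of \cite{BLR}. These methods were
extended to measurable sets by Burq--Zworski \cite{BZ19} for $V=0$ and by Le
Balc'h--Martin \cite{LM} for $V\in L^\infty$. A different approach, by
cluster decomposition and induction on the dimension, was developed by
Bourgain \cite{Bo} and Burq--Zhu \cite{BZh}. On the standard 2-torus,
\cite{BZh} allows measurable sets in time as well as in space, but requires
$V\in L^p$ with $p>2$. Theorem \ref{t:2} for $V\in L^2$ and measurable
$\Omega$ appears to be new.

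Our proof has three steps. If \eqref{eq:obs} fails, then Plancherel's
theorem produces quasimodes $w_n$ of bounded width whose evolutions tend to
zero on $\Omega$. A quasimode with only small Fourier coefficients is
equidistributed, so $w_n$ has a large coefficient, at some frequency $k_n$.
After translating $k_n$ to the origin, the evolutions have a non-zero weak
limit. This limit solves another Schr\"odinger equation on the same torus
and vanishes on $\Omega$, which contradicts unique continuation. Because one
large coefficient is enough, we never have to decompose the solution, to
distinguish directions, or to separate high and low frequencies.

The simplification lies in this scheme and in the short proofs of
\S\ref{apri}. The individual tools have a history. Counting pairs of lattice
points to control the Fourier coefficients of $|w|^2$ is due to Zygmund
\cite{Zy}; see also Jakobson \cite{Jak}. Lemma \ref{l:zyg} is
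\cite[Proposition 2.4]{BBZ}, with a different proof, and Proposition
\ref{p:apri} is a variant of the resolvent estimate of that paper. The use
of a time cut-off and the Fourier transform to relate evolutions to
quasimodes comes from \cite{BZ04,Mi}. Extracting a non-zero weak limit after
a translation is the concentration-compactness idea of Lieb \cite{Lb} and
P.-L.~Lions \cite{PL}. Jaye--Sethi \cite{JS} have used it in the frequency
variable for a uniqueness problem on $\T^2$. The averaged potential in our
limit equation is the one found in \cite{BZ12,AM}. Frequency translations
and holomorphic extension in time both appear in \cite{BZh}.

In \S\ref{apri} we count lattice points and derive an a priori bound for
quasimodes. The same count gives equidistribution in \S\ref{equi}. Unique
continuation is the subject of \S\ref{uc}, and the theorems are proved in
\S\ref{pf}. The Appendix contains a proof of the classical elliptic unique
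continuation lemma, so that none of the works cited above is needed as an
input.

\section{A priori estimates for quasimodes}
\label{apri}

We normalize the measure on $\T^2$ to have mass one, and write $\|\cdot\|$
and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2(\T^2)$. Let $\Lambda$ be the dual lattice, so that the functions
$e_k(z):=e^{ik\cdot z}$, $k\in\Lambda$, form an orthonormal basis, and let
$\hat u(k):=\langle u,e_k\rangle$. For $\lambda\in\RR$ and $M\geq1$ put
\[
\cA(\lambda,M):=\{k\in\Lambda:\ \bigl||k|^2-\lambda\bigr|\leq M\},\qquad
N_\lambda(u)^2:=\sum_{k\in\Lambda}\bigl||k|^2-\lambda\bigr|\,|\hat u(k)|^2 .
\]
The goal of this section is the following bound.

\begin{prop}
\label{p:apri}
There is a constant $C$, depending only on $\Gamma$ and $\|V\|$, such that
for all $\lambda\in\RR$ and $u\in H^2(\T^2)$,
\[
N_\lambda(u)+\|u\|_{L^4}\leq C\left(\|u\|+\|(P-\lambda)u\|\right).
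\]
\end{prop}

It rests on two lemmas, in which the constants depend only on $\Gamma$.

\begin{lem}
\label{l:count}
For $\lambda\in\RR$, $M\geq1$ and $m\in\Lambda\setminus\{0\}$,
\[
\#\{k:\ k\in\cA(\lambda,M),\ k+m\in\cA(\lambda,M)\}
\leq C\left(M+M^2/|m|^2\right).
\]
\end{lem}

\begin{proof}
Let $p=k+m/2$ and $b=\lambda-|m|^2/4$. Subtracting and adding the conditions
on $k$ and $k+m$ gives
\[
|p\cdot m|\leq M,\qquad \bigl||p|^2-b\bigr|\leq M .
\]
Write $p=(p_1,p_2)$ in an orthonormal frame whose first vector is $m/|m|$,
and put $\ell=(M+M^2/|m|^2)^{1/2}$, $b_+=\max(b,0)$. Then
$|p_1|\leq M/|m|\leq\ell$ and
\[
\bigl(|p_2|-\sqrt{b_+}\bigr)^2\leq|p_2^2-b_+|\leq|p_2^2-b|
\leq M+p_1^2\leq\ell^2 .
\]
Hence $k$ lies in one of two squares of side $2\ell\geq2$. Each of them
contains at most $C\ell^2$ points of $\Lambda$.
\end{proof}

\begin{lem}
\label{l:zyg}
If $\hat u$ is supported in $\cA(\lambda,M)$, then
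$\|u\|_{L^4}\leq CM^{1/4}\|u\|$.
\end{lem}

\begin{proof}
We have $\|u\|_{L^4}^4=\sum_m|c_m(u)|^2$, where
\begin{equation}
\label{eq:cm}
c_m(u):=\langle|u|^2,e_m\rangle
=\sum_{k\in\Lambda}\hat u(k+m)\overline{\hat u(k)} .
\end{equation}
There are at most $CM$ points $m\in\Lambda$ with $|m|^2\leq M$, and for them
we use $|c_m(u)|\leq\|u\|^2$. If $|m|^2>M$, then by Lemma \ref{l:count} the
sum \eqref{eq:cm} has at most $CM$ non-zero terms, so that
\[
|c_m(u)|^2\leq CM\sum_k|\hat u(k+m)|^2|\hat u(k)|^2 .
\]
Summation in $m$ gives $\|u\|_{L^4}^4\leq CM\|u\|^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:apri}]
Let $M\geq1$. Write $u=\sum_{j\geq0}u_j$, where $\hat u_0$ is the
restriction of $\hat u$ to $\cA(\lambda,M)$ and $\hat u_j$, $j\geq1$, is its
restriction to $\cA(\lambda,2^jM)\setminus\cA(\lambda,2^{j-1}M)$. For
$j\geq1$ we have $\|u_j\|\leq(2^{j-1}M)^{-1/2}N_\lambda(u)$. Applying Lemma
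\ref{l:zyg} to each piece and summing a geometric series, we obtain
\begin{equation}
\label{eq:L4}
\|u\|_{L^4}\leq C\left(M^{1/4}\|u\|+M^{-1/4}N_\lambda(u)\right).
\end{equation}
Define $\tilde u$ by changing the sign of the coefficients $\hat u(k)$ with
$|k|^2<\lambda$. This changes neither $\|u\|$ nor $N_\lambda(u)$, so the
right-hand side of \eqref{eq:L4} also bounds $\|\tilde u\|_{L^4}$. By
H\"older's inequality,
\[
\begin{split}
N_\lambda(u)^2&=\langle(-\Delta-\lambda)u,\tilde u\rangle
=\langle(P-\lambda)u,\tilde u\rangle-\langle Vu,\tilde u\rangle\\
&\leq\|(P-\lambda)u\|\,\|u\|
+C\|V\|\left(M^{1/2}\|u\|^2+M^{-1/2}N_\lambda(u)^2\right).
\end{split}
\]
Fix $M$ so that $C\|V\|M^{-1/2}\leq\frac12$. The last term is then absorbed
on the left, which bounds $N_\lambda(u)$. The $L^4$ bound follows from
\eqref{eq:L4}.
\end{proof}

\section{Equidistribution of quasimodes}
\label{equi}

By a \emph{sequence of quasimodes} we mean $w_n\in H^2(\T^2)$ such that, for
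some $\lambda_n\in\RR$ and some $B$ independent of $n$,
\begin{equation}
\label{eq:qm}
\|w_n\|=1,\qquad\|(P-\lambda_n)w_n\|\leq B .
\end{equation}
We do not assume that $\lambda_n\to\infty$.

\begin{prop}
\label{p:equi}
If $w_n$ is a sequence of quasimodes and $\sup_k|\hat w_n(k)|\to0$, then
$\|w_n\|_{L^2(\Omega)}^2\to|\Omega|$.
\end{prop}

\begin{proof}
Fix $m\in\Lambda\setminus\{0\}$ and $M\geq1$, and consider the sum
\eqref{eq:cm} for $w_n$. Lemma \ref{l:count} bounds the number of terms in
which both $k$ and $k+m$ belong to $\cA(\lambda_n,M)$. For the other terms
we use the Cauchy--Schwarz inequality and
$\sum_{k\notin\cA(\lambda_n,M)}|\hat w_n(k)|^2\leq
M^{-1}N_{\lambda_n}(w_n)^2$. This gives
\[
|c_m(w_n)|\leq C\left(M+M^2/|m|^2\right)\sup_k|\hat w_n(k)|^2
+2M^{-1/2}N_{\lambda_n}(w_n).
\]
By Proposition \ref{p:apri}, $N_{\lambda_n}(w_n)$ is bounded. Letting
$n\to\infty$ and then $M\to\infty$ shows that $c_m(w_n)\to0$. Also
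$c_0(w_n)=1$, and $|w_n|^2$ is bounded in $L^2$, again by Proposition
\ref{p:apri}. Hence $|w_n|^2\rightharpoonup1$ weakly in $L^2$, and we test
against $\one_\Omega$.
\end{proof}

\medskip
\noindent
{\bf Remark.} This is special to dimension two. On $(\RR/2\pi\ZZ)^3$, with
$V=0$, a counterexample is $w_n=f(z_1)g_n(z_2,z_3)$, where $f$ is smooth and
vanishes on an interval and the $g_n$ are normalized eigenfunctions whose
Fourier coefficients tend to zero uniformly.

\section{Unique continuation for the Schr\"odinger group}
\label{uc}

The limit equation in \S\ref{pf} will involve an operator of the form
\begin{equation}
\label{eq:H}
H=-\Delta-2i\theta\cdot\nabla+W,\qquad\theta\in\RR^2,\quad
W\in L^2(\T^2;\RR).
\end{equation}
The embeddings of $H^2(\T^2)$ in $H^1$ and in $L^\infty$ are compact, so
$H+\Delta$ is $\Delta$-bounded with relative bound zero. By the
Kato--Rellich theorem $H$ is self-adjoint on $H^2(\T^2)$, bounded from
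below, and has compact resolvent.

\begin{prop}
\label{p:uc}
Let $v\in L^2(\T^2)$ and $T>0$. If $\one_\Omega e^{-itH}v=0$ for all
$t\in[0,T]$, then $v=0$.
\end{prop}

We reduce this to the following classical fact (see \cite{SS,JK,FG}), which
is proved in the Appendix.

\begin{lem}
\label{l:uc}
Suppose that $y\in H^2_{\rm loc}(\RR^2)$ solves $\Delta y=qy$ with
$q\in L^2_{\rm loc}(\RR^2)$. If $y$ vanishes on a set of positive measure,
then $y\equiv0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:uc}]
Let $\mu_1<\mu_2<\cdots$ be the distinct eigenvalues of $H$, and let $v_j$
be the projection of $v$ on the $j$-th eigenspace. Take $g\in L^2(\T^2)$
vanishing outside $\Omega$. Since
$\sum_j|\langle v_j,g\rangle|\leq\|v\|\,\|g\|$ and $\mu_j\geq\mu_1$, the
function
\[
F(t):=\sum_je^{-it\mu_j}\langle v_j,g\rangle
\]
is continuous for $\Im t\leq0$ and holomorphic for $\Im t<0$. It vanishes on
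$[0,T]$, so $F\equiv0$ by the Schwarz reflection principle. Therefore all
$\langle v_j,g\rangle$ vanish, since the first non-zero one would be the
limit of $e^{s\mu_j}F(-is)$ as $s\to+\infty$. As $g$ is arbitrary, $v_j=0$
on $\Omega$. Lemma \ref{l:uc}, applied to $y=e^{i\theta\cdot z}v_j$ and
$q=W-\mu_j-|\theta|^2$, shows that $v_j=0$ for every $j$.
\end{proof}

\section{From quasimodes to observability}
\label{pf}

\subsection{Reduction to quasimodes}
Since $T$ is arbitrary, it suffices to prove \eqref{eq:obs} on the interval
$[0,2T]$.

\begin{lem}
\label{l:red}
If \eqref{eq:obs} on $[0,2T]$ fails for every $K$, then there is a sequence
of quasimodes $w_n$ such that
\begin{equation}
\label{eq:inv}
\sup_{0\leq t\leq T}\|e^{-itP}w_n\|_{L^2(\Omega)}\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof}
Fix $\psi\in C_c^\infty((0,T))$ with $\|\psi\|_{L^2(\RR)}=1$, and put
$B^2=1+\|\psi'\|_{L^2(\RR)}^2$. Given $n$, choose $f$ with $\|f\|=1$ and
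$\int_0^{2T}\|e^{-itP}f\|_{L^2(\Omega)}^2\,dt<1/n$. For $\lambda\in\RR$ let
\[
f_\lambda:=\frac1{\sqrt{2\pi}}\int_\RR e^{is\lambda}\psi(s)e^{-isP}f\,ds .
\]
By the spectral theorem $f_\lambda\in H^2(\T^2)$, and $(P-\lambda)f_\lambda$
is given by the same formula with $-i\psi'$ in place of $\psi$. Plancherel's
theorem in the variable $s$ gives
\begin{gather*}
\int_\RR\|f_\lambda\|^2\,d\lambda=1,\qquad
\int_\RR\|(P-\lambda)f_\lambda\|^2\,d\lambda=B^2-1,\\
\int_\RR\int_0^T\|e^{-itP}f_\lambda\|_{L^2(\Omega)}^2\,dt\,d\lambda
=\int_0^T\!\!\int_0^T|\psi(s)|^2\|e^{-i(t+s)P}f\|_{L^2(\Omega)}^2\,dt\,ds
<\frac1n .
\end{gather*}
Consequently there is a value $\lambda=\lambda_n$ for which
\[
\|(P-\lambda)f_\lambda\|^2
+n\int_0^T\|e^{-itP}f_\lambda\|_{L^2(\Omega)}^2\,dt<B^2\|f_\lambda\|^2 .
\]
Then $w_n:=f_{\lambda_n}/\|f_{\lambda_n}\|$ satisfies \eqref{eq:qm}. The
functions
\[
t\longmapsto\|e^{-itP}w_n\|_{L^2(\Omega)}
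=\|e^{-it(P-\lambda_n)}w_n\|_{L^2(\Omega)}
\]
are $B$-Lipschitz and tend to zero in $L^2(0,T)$. Hence they tend to zero
uniformly on $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}
Suppose that the theorem is false, and let $w_n$ be given by Lemma
\ref{l:red}. We have $\|w_n\|_{L^2(\Omega)}\to0$ while $|\Omega|>0$. By
Proposition \ref{p:equi}, after passing to a subsequence, there are
$k_n\in\Lambda$ and $c>0$ with
\[
|\hat w_n(k_n)|\geq c .
\]
Since $c^2\bigl||k_n|^2-\lambda_n\bigr|\leq N_{\lambda_n}(w_n)^2\leq C$, we
may increase $B$ and assume that $\lambda_n=|k_n|^2$. We now translate $k_n$
to the origin by setting
\[
v_n(t):=e^{-ik_n\cdot z}\,e^{-it(P-\lambda_n)}w_n .
\]
Then $\|v_n(t)\|=1$, $\|\partial_tv_n(t)\|\leq B$, and for $m\in\Lambda$,
\begin{gather}
\label{eq:vn}
i\partial_t\hat v_n(t,m)=(|m|^2+2k_n\cdot m)\,\hat v_n(t,m)
+\langle v_n(t),Ve_m\rangle,\\
\label{eq:vn2}
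\bigl||m|^2+2k_n\cdot m\bigr|\,|\hat v_n(t,m)|^2\leq C .
\end{gather}
The last bound is Proposition \ref{p:apri} applied to
$e^{-it(P-\lambda_n)}w_n$.

By a diagonal extraction we may assume that $k_n\cdot m$ has a limit in
$[-\infty,\infty]$ for every $m\in\Lambda$, and that $v_n(t)$ converges
weakly in $L^2$ for every rational $t$. The Lipschitz bound then gives
$v_n(t)\rightharpoonup v(t)$ for all $t\in\RR$, with $v:\RR\to L^2$ bounded
and Lipschitz. By the choice of $k_n$ and by \eqref{eq:inv},
\begin{equation}
\label{eq:v}
|\hat v(0,0)|\geq c,\qquad\one_\Omega v(t)=0\quad\text{for }0\leq t\leq T .
\end{equation}

It remains to identify the equation satisfied by $v$. The set
\[
\Lambda_0:=\{m\in\Lambda:\ \lim_nk_n\cdot m\text{ is finite}\}
\]
is a subgroup of $\Lambda$. The orthogonal projections of $k_n$ on its
linear span converge to some $\theta\in\RR^2$, and so
$k_n\cdot m\to\theta\cdot m$ for $m\in\Lambda_0$. Put
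\[
W:=\sum_{m\in\Lambda_0}\hat V(m)e_m .
\]
This is a real-valued function in $L^2(\T^2)$. With $H$ defined by
\eqref{eq:H}, we claim that
\begin{equation}
\label{eq:lim}
i\partial_t\langle v(t),e_m\rangle=\langle v(t),He_m\rangle,\qquad
m\in\Lambda .
\end{equation}
First, \eqref{eq:vn2} shows that $\hat v(t,\cdot)$ is supported in
$\Lambda_0$. If $m\notin\Lambda_0$, the spectrum of $He_m$ lies in
$m+\Lambda_0$, which is disjoint from $\Lambda_0$, and both sides of
\eqref{eq:lim} vanish. If $m\in\Lambda_0$, we integrate \eqref{eq:vn} in
time and pass to the limit by dominated convergence. Weak convergence
suffices for this because $Ve_m\in L^2$. We obtain
\[
i\partial_t\hat v(t,m)=(|m|^2+2\theta\cdot m)\,\hat v(t,m)
+\langle v(t),Ve_m\rangle .
\]
Here $V$ can be replaced by $W$, since the spectrum of $(V-W)e_m$ is
disjoint from $\Lambda_0$. This proves \eqref{eq:lim}.

Trigonometric polynomials are dense in $H^2(\T^2)$, so \eqref{eq:lim},
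integrated in time, holds with $e_m$ replaced by any eigenfunction of $H$.
This means that $v(t)=e^{-itH}v(0)$. Now \eqref{eq:v} contradicts
Proposition \ref{p:uc}. \qed

\subsection{Proofs of Theorems \ref{t:1} and \ref{t:3}}
In Theorem \ref{t:1} we may assume that $\lambda$ is real, because
$\|(P-\Re\lambda)u\|\leq\|(P-\lambda)u\|$. Then
$\|e^{-it(P-\lambda)}u-u\|\leq|t|\,\|(P-\lambda)u\|$, and hence
\[
\|e^{-itP}u\|_{L^2(\Omega)}\leq\|u\|_{L^2(\Omega)}+\|(P-\lambda)u\|,
\qquad0\leq t\leq1 .
\]
Inserting this in \eqref{eq:obs} with $T=1$ proves Theorem \ref{t:1}.

For Theorem \ref{t:3}, note that by \eqref{eq:obs} the bounded self-adjoint
operator $G:=\int_0^Te^{isP}\one_\Omega e^{-isP}ds$ satisfies $G\geq1/K$,
and is therefore invertible. With
$f(s):=-i\one_\Omega e^{-isP}G^{-1}u_0$, Duhamel's formula gives
\[
e^{iTP}u(T)=u_0-i\int_0^Te^{isP}f(s)\,ds=u_0-GG^{-1}u_0=0 .
\]
This completes the proofs. \qed

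\medskip
\noindent
{\bf Remark.} The statement of Theorem \ref{t:1} in \cite{BBZ} displays only
the dependence of $K$ on $\Omega$, the potential being fixed. The dependence
on $V$ cannot be removed. Indeed, any smooth $u>0$, however small on
$\Omega$, solves $Pu=0$ with $V=\Delta u/u$.

\appendix
\section{Proof of Lemma \ref{l:uc}}

The function $y$ is continuous. We place the origin at an interior point of
its zero set if there is one, and at a point of density otherwise. Then
\begin{equation}
\label{eq:flat}
y(z)=O(|z|^N)\quad\text{as }z\to0,\quad\text{for every }N .
\end{equation}
This is obvious in the first case, which is the only one needed for open
$\Omega$. The second case is treated at the end.

We use Carleman's method on the cylinder
$Z=\RR_s\times(\RR/2\pi\ZZ)_\varphi$. For $\tau\in\NN+\frac12$ let
$L_\tau:=(\partial_s+\tau)^2+\partial_\varphi^2$. Its symbol
$p(\sigma,j)=(\tau+i\sigma)^2-j^2$, $(\sigma,j)\in\RR\times\ZZ$, satisfies
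\[
|p|^2=\bigl((\tau+|j|)^2+\sigma^2\bigr)\bigl((\tau-|j|)^2+\sigma^2\bigr)
\geq(\tau+|j|)^2\bigl(\tfrac14+\sigma^2\bigr).
\]
Thus $\|1/p\|_{L^2(\RR\times\ZZ)}\to0$ as $\tau\to\infty$. By Fourier
inversion and the Cauchy--Schwarz inequality, there are $c_\tau\to0$ such
that
\begin{equation}
\label{eq:carl}
\|h\|_{L^\infty(Z)}\leq c_\tau\|L_\tau h\|_{L^2(Z)}
\quad\text{whenever }h,\,L_\tau h\in L^2(Z).
\end{equation}

In the coordinates $z=e^s(\cos\varphi,\sin\varphi)$ the equation reads
$(\partial_s^2+\partial_\varphi^2)y=\tilde qy$, where $\tilde q=e^{2s}q$.
Fix $a\in\RR$ and note that
\[
C_a^2:=\int_{s\leq a+1}|\tilde q|^2\,ds\,d\varphi
=\int_{|z|\leq e^{a+1}}|z|^2|q|^2\,dz<\infty .
\]
Let $\chi(s)$ be smooth, equal to $1$ for $s\leq a$ and to $0$ for
$s\geq a+1$. By \eqref{eq:flat}, $h:=e^{-\tau s}\chi y$ belongs to
$L^2(Z)\cap L^\infty(Z)$. Moreover
\[
L_\tau h=\tilde qh+e^{-\tau s}R,\qquad R:=2\chi'\partial_sy+\chi''y ,
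\]
and $R\in L^2(Z)$ is supported in $a\leq s\leq a+1$. From \eqref{eq:carl} we
get
\[
\|h\|_{L^\infty}\leq c_\tau C_a\|h\|_{L^\infty}
+c_\tau e^{-\tau a}\|R\|_{L^2}.
\]
For large $\tau$ the first term on the right is absorbed, and so
$|y|\leq2c_\tau e^{\tau(s-a)}\|R\|_{L^2}$ for $s\leq a$. Letting
$\tau\to\infty$ gives $y=0$ for $s\leq a$. Since $a$ is arbitrary,
$y\equiv0$.

Finally we prove \eqref{eq:flat} at a point of density, following the idea
of \cite{FG}. Let $B_r$ be the closed disc of radius $r$ about the origin,
$S(r):=\max_{B_r}|y|$, and $y_r(z):=y(rz)$ for $0<r\leq1$. The equation
gives
\[
\|\Delta y_r\|_{L^2(B_2)}\leq r\|q\|_{L^2(B_{2r})}S(2r)\leq CS(2r).
\]
By the interior $H^2$ estimate and the Sobolev embedding
$H^2\subset C^{1/2}$, it follows that $\|y_r\|_{C^{1/2}(B_1)}\leq CS(2r)$.
Since the origin is a point of density of the zero set, every point of $B_1$
is within a distance $\delta(r)$ of a zero of $y_r$ in $B_1$, where
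$\delta(r)\to0$ as $r\to0$. Hence $S(r)\leq C\delta(r)^{1/2}S(2r)$. For any
$N$ we therefore have $S(r)\leq2^{-N}S(2r)$ for all small $r$, and iteration
gives \eqref{eq:flat}. \qed

\end{document}
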